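\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cay}{\operatorname{Cay}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\iu}{\mathbf{i}}
\newcommand{\nb}{\mathcal{N}}

\title{\textbf{A short proof of the classification of perfect state transfer in Grover walks on Cayley graphs over dihedral groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1cm}

\begin{center}\textbf{Abstract}\end{center}
\noindent
Bhakta, Bhattacharjya and Cao determined the connected Cayley graphs over dihedral groups whose Grover walk has perfect state transfer. We give a short proof of their theorem. One Galois conjugation of a trace, followed by a count of walks of length four, shows that a valency $d\geq3$ must satisfy $(d-4)^2\leq0$, and the case of equality determines the graph. Representations and algebraic integers are not needed. The argument applies to every connected vertex-transitive graph: such a graph exhibits perfect state transfer exactly when it is $K_2$, an even cycle, or $C_n[\overline K_2]$ with $4\nmid n$.

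\section{Introduction}
A quantum walk on a graph has perfect state transfer when it carries the state of one vertex exactly to the state of another. The phenomenon has been studied both in continuous time~\cite{godsil} and in discrete time~\cite{godsil_zhan}. For the Grover walk, a standard discrete-time model, Bhakta, Bhattacharjya and Cao~\cite{dihedral} found all Cayley graphs over dihedral groups on which it occurs (Theorem~\ref{main} below). This paper gives a simpler, self-contained proof of their result, and obtains the classification for all vertex-transitive graphs along the way.

\subsection{Grover walk}
Let $G$ be a finite simple connected graph that is regular of valency $d\geq1$, with vertex set $V$ and adjacency matrix $A$. Write $\nb(x)$ for the neighbourhood of a vertex $x$ and $\ee_x$ for its standard basis vector. Two distinct vertices are \emph{twins} if they have the same neighbourhood.

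An \emph{arc} is an ordered pair of adjacent vertices. The \emph{shift matrix} $R$ is the permutation matrix that reverses each arc. The \emph{boundary matrix} $N$ has rows indexed by vertices and columns by arcs, with $N_{u,(x,y)}=\delta_{u,y}/\sqrt d$. The \emph{Grover walk} is given by the unitary matrix $U=R(2N^*N-I)$. Directly from the definitions,
\[
NN^*=I\qquad\text{and}\qquad P:=NRN^*=\tfrac1dA .
\]
The matrix $P$ is called the \emph{discriminant}. We say that $G$ exhibits \emph{perfect state transfer} from $u$ to $v\neq u$ at a positive integer time $\tau$ if $U^\tau N^*\ee_u=\gamma N^*\ee_v$ for some $\gamma\in\mathbb C$ with $|\gamma|=1$.

Let $T_t$ be the Chebyshev polynomial determined by $T_t\bigl((z+z^{-1})/2\bigr)=(z^t+z^{-t})/2$. Thus $T_t(\cos\theta)=\cos t\theta$, and
\[
T_1(x)=x,\qquad T_2(x)=2x^2-1,\qquad T_4(x)=8x^4-8x^2+1.
\]
The following standard criterion comes from the work of Kubota and Segawa~\cite{kubota_segawa}, Kubota and Yoshino~\cite{kubota_yoshino}, and Guo and Schmeits~\cite{guo_schmeits}. We recall its proof.

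\begin{lemma}\label{criterion}
Perfect state transfer from $u$ to $v\neq u$ occurs at time $\tau$ if and only if $T_\tau(P)\ee_u=\ee_v$.
\end{lemma}
\begin{proof}
Put $C=2N^*N-I$, so that $CN^*=N^*$, $NC=N$ and $U^{-1}=CR=CUC$. Then $(U+U^{-1})N^*=2N^*P$, and hence $(U^\tau+U^{-\tau})N^*=2N^*T_\tau(P)$. Since $NU^{-\tau}N^*=NCU^\tau CN^*=NU^\tau N^*$, we get $NU^\tau N^*=T_\tau(P)$.

If $U^\tau N^*\ee_u=\gamma N^*\ee_v$, it follows that $T_\tau(P)\ee_u=\gamma\ee_v$. The columns of $T_\tau(P)$ sum to $T_\tau(1)=1$, so $\gamma=1$. Conversely, if $T_\tau(P)\ee_u=\ee_v$, then the unit vectors $U^\tau N^*\ee_u$ and $N^*\ee_v$ have inner product $1$, so they are equal.
\end{proof}

\subsection{Main results}
Let $\Gamma$ be a finite group and let $S=S^{-1}\subseteq\Gamma\setminus\{1\}$. In the \emph{Cayley graph} $\cay(\Gamma,S)$, the vertex $g\in\Gamma$ has neighbourhood $Sg$. Right multiplications are automorphisms, so this graph is vertex-transitive. Two pairs $(\Gamma,S)$ and $(\Gamma',S')$ are \emph{equivalent} if some isomorphism $\Gamma\to\Gamma'$ maps $S$ onto $S'$. We write $D_n=\langle a,b\mid a^n=b^2=1,\ bab=a^{-1}\rangle$. The graph $C_n[\overline K_2]$ is obtained from the cycle $C_n$ by replacing every vertex with a pair of twins.

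Zhan~\cite{zhan} found an infinite family of $4$-regular circulant graphs with perfect state transfer, and Kubota and Yoshino~\cite{kubota_yoshino} settled all circulant graphs of valency at most four. For dihedral groups the answer is as follows.

\begin{theorem}[{\cite[Theorem~1.7]{dihedral}}]\label{main}
Let $n\geq3$, and let $S=S^{-1}\subseteq D_n\setminus\{1\}$ generate $D_n$. The graph $\cay(D_n,S)$ exhibits perfect state transfer if and only if $(D_n,S)$ is equivalent to exactly one of
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $(D_n,\{b,ba\})$;
\item $(D_n,\{a,a^{-1},ba,ba^{-1}\})$ with $4\nmid n$;
\item $(D_{2m},\{b,ba^m,ba,ba^{m+1}\})$ with $m$ odd.
\end{enumerate}
\end{theorem}

We deduce it from a statement about graphs which, to our knowledge, is new in this generality.

\begin{theorem}\label{transitive}
A connected vertex-transitive graph exhibits perfect state transfer if and only if it is $K_2$, an even cycle, or $C_n[\overline K_2]$ with $n\geq3$ and $4\nmid n$.
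\end{theorem}

The transfer times and pairs, found for dihedral groups in \cite[Proposition~1.8]{dihedral}, come out of the same proof.

\begin{proposition}\label{times}
On $C_{2n}$, perfect state transfer occurs precisely between antipodal vertices at the odd multiples of $n$. On $C_n[\overline K_2]$ with $4\nmid n$, it occurs precisely between twins at the odd multiples of $\lcm(n,2)$.
\end{proposition}

The proof of Theorem~\ref{main} in~\cite{dihedral} computes the eigenvectors of $\cay(D_n,S)$ from the representations of $D_n$ and derives four spectral criteria. It then restricts $S$ by means of integral bases of cyclotomic fields, the arithmetic--geometric mean inequality, and a theorem on periodic graphs from~\cite{kubota_sekido_yoshino}.

The work closest to ours is the later paper~\cite{abelian} of Bhakta and Bhattacharjya. They prove, without representations, that any Cayley graph with perfect state transfer has valency $1$, $2$ or $4$. Their main tool is the inequality $\tr M^2\geq\operatorname{rank}M$ for rational symmetric matrices whose eigenvalues are algebraic integers. Odd valency, valency at least eight and valency six are excluded by separate arguments, the last through a block decomposition of $A$. A fourth argument, stated for abelian groups, shows that in valency four the transfer is between twins.

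We replace these four arguments by one identity (Lemma~\ref{identity}) and one count of walks (Lemma~\ref{walks}), which give the valency and the twins at once. The involution in Lemma~\ref{involution} and the number $c$ of common neighbours of a transfer pair already appear in \cite{dihedral,abelian}. The identity rests on the classical device by which a rational-valued character is shown to agree on $g$ and $g^j$ when $j$ is prime to the order of $g$; see \cite[\S13.1]{serre}. The only number theory we use is that, for $\gcd(j,\tau)=1$, the field $\mathbb Q(e^{2\pi\iu/\tau})$ has an automorphism raising every $\tau$th root of unity to the power $j$.

Section~2 proves the identity. Section~3 bounds the valency, finds the connection sets, checks the surviving graphs, and completes the proofs.

\section{Spectral analysis of vertex-transitive graphs}
In this section and in Section~\ref{reduction}, $G$ is a connected vertex-transitive graph of valency $d$ with perfect state transfer from $u$ to $v$ at time $\tau$. We put $Q=T_\tau(P)$. The first lemma is proved for Cayley graphs, in the same way, in \cite[Lemma~3.1]{dihedral}; see~\cite{godsil} for its continuous-time analogue.

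\begin{lemma}\label{involution}
The matrix $Q$ is the permutation matrix of a fixed-point-free involution $x\mapsto x'$ of $V$ with $u'=v$. This involution is an automorphism of $G$ and commutes with all automorphisms of $G$.
\end{lemma}
\begin{proof}
As a polynomial in $A$, the matrix $Q$ is symmetric, commutes with $A$, and commutes with every automorphism $\varphi$ of $G$. By Lemma~\ref{criterion}, $Q\ee_{\varphi(u)}=\ee_{\varphi(v)}$. By transitivity, each vertex $x$ therefore satisfies $Q\ee_x=\ee_{x'}$ for some $x'\neq x$. The symmetry of $Q$ gives $x''=x$.
\end{proof}

\begin{lemma}\label{identity}
For some $r\in\{1,2,4\}$ we have
\begin{equation}\label{key}
T_r(P)_{u,v}=\frac2d-1 .
\end{equation}
\end{lemma}
\begin{proof}
Take $r=1$ if $\tau$ is odd, $r=2$ if $4\mid\tau$, and $r=4$ if $\tau\equiv2\pmod 4$. Then $j=(\tau+r)/2$ is an integer prime to $\tau$, because $\gcd(j,\tau)$ divides $2j-\tau=r$ and $j$ is odd when $r>1$. Let $\sigma$ be the automorphism of $\mathbb Q(e^{2\pi\iu/\tau})$ that raises each $\tau$th root of unity to the power $j$.

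Every eigenvalue of $P=A/d$ has the form $\cos\theta$ with $\theta$ real, and $Q^2=I$ gives $\cos\tau\theta=\pm1$. Hence $\sin\tau\theta=0$ and $e^{2\iu\theta}$ is a $\tau$th root of unity. Consequently,
\[
\sigma(\cos2\theta)=\cos2j\theta=\cos(\tau\theta+r\theta)=\cos\tau\theta\,\cos r\theta .
\]
Summing over the eigenvalues yields $\sigma\bigl(\tr T_2(P)\bigr)=\tr\bigl(T_r(P)Q\bigr)$. The number $\tr T_2(P)=|V|(2/d-1)$ is rational, so $\sigma$ fixes it. By transitivity, all diagonal entries of $T_r(P)Q$ are equal, so each of them is $2/d-1$. The one at $u$ is $T_r(P)_{u,v}$.
\end{proof}

\section{Classification of perfect state transfer}

\subsection{Reduction to valency four and twins}\label{reduction}
Put $c=|\nb(u)\cap\nb(v)|=(A^2)_{u,v}$, so that $c\leq d$. By transitivity and Lemma~\ref{involution}, $|\nb(x)\cap\nb(x')|=c$ for every vertex $x$.

\begin{lemma}\label{walks}
We have $(A^4)_{u,v}\geq4c(d-1)$.
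\end{lemma}
\begin{proof}
The left side counts the walks $(u,x,z,y,v)$. There are $cd$ of them with $z=u$, and $cd$ with $z=v$. Among the walks with $z\notin\{u,v\}$ we count two families, which are disjoint because $x'\neq x$.
\begin{itemize}[nosep]
\item Walks with $y=x$. There are $c$ choices of $x\in\nb(u)\cap\nb(v)$, and then $d-2$ choices of $z$.
\item Walks with $y=x'$. Each of the $d$ vertices $x\in\nb(u)$ has $x'\in\nb(v)$ and offers $c$ vertices $z\in\nb(x)\cap\nb(x')$. Each of $z=u$ and $z=v$ occurs exactly when $x\in\nb(u)\cap\nb(v)$. This leaves $cd-2c$ walks.
\end{itemize}
The total is $2cd+2c(d-2)=4c(d-1)$.
\end{proof}

\begin{lemma}\label{twins}
If $d\geq3$, then $d=4$, and $x$ and $x'$ are twins for every vertex $x$.
\end{lemma}
\begin{proof}
The right side of \eqref{key} is negative, while $T_1(P)$ and $T_2(P)$ have nonnegative off-diagonal entries. So $r=4$, and Lemma~\ref{walks} gives
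\[
-\frac{d-2}{d}=T_4(P)_{u,v}=\frac{8\bigl((A^4)_{u,v}-cd^2\bigr)}{d^4}\geq-\frac{8c(d-2)^2}{d^4}.
\]
Therefore
\[
d^3\leq8c(d-2)\leq8d(d-2).
\]
Comparing the outer terms gives $(d-4)^2\leq0$. Thus $d=4$ and both inequalities are equalities, so $c=d$.
\end{proof}

\subsection{The connection sets}
The elements of $\langle a\rangle$ are the \emph{rotations} of $D_n$, and the other elements are its \emph{reflections}. If a rotation $\rho$ and a reflection $s$ generate $D_n$, then $D_n=\langle\rho\rangle\cup s\langle\rho\rangle$. In that case $\rho$ has order $n$, and $a\mapsto\rho$, $b\mapsto s$ defines an automorphism. So to identify $S$ up to equivalence, it suffices to write its elements as words in one rotation and one reflection.

\begin{lemma}\label{sets}
Let $n$ and $S$ satisfy the hypotheses of Theorem~\ref{main}.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $|S|=2$, then $(D_n,S)$ is equivalent to the pair \textup{(i)}.
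\item If $|S|=4$, $4\nmid n$, and $Sz=S$ for an involution $z$, then $(D_n,S)$ is equivalent to \textup{(ii)} or \textup{(iii)}.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $S$ generates $D_n$, it contains a reflection $s$.

(a) As $S=S^{-1}$, the other element of $S$ is an involution. It is not central, because $D_n$ is non-abelian, so it is a reflection. Hence $S=\{s,s\rho\}$ for a rotation $\rho$.

(b) Taking inverses gives $zS=S$. Suppose first that $z$ is a reflection. Then $S=X\cup zX$, where $X$ is the set of rotations in $S$ and $|X|=2$. Since $X=X^{-1}$, $1\notin X$, and at most one rotation is an involution, we have $X=\{\rho,\rho^{-1}\}$. Hence $S=\{\rho,\rho^{-1},z\rho,z\rho^{-1}\}$, which is (ii).

Now suppose that $z$ is a rotation. Then $n=2m$ with $m$ odd, $z=a^m$, and $S=\{s,sz,t,tz\}$ for some $t$. The set $\{t,tz\}$ is closed under inversion, so $t^2\in\{1,z\}$. No rotation has order $4$, and $t\notin\{1,z\}$ because $1\notin S$. So $t$ is a reflection, say $t=sa^k$. After exchanging $t$ and $tz$ if necessary, $k$ is odd. Then $\rho=a^k$ satisfies $\rho^m=z$, and $S=\{s,s\rho^m,s\rho,s\rho^{m+1}\}$, which is (iii).
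\end{proof}

\subsection{The two families of graphs}
Perfect state transfer on the following graphs is known \cite{zhan,kubota_yoshino,guo_schmeits,dihedral}; we include the short verification. If $Z$ is the cyclic shift matrix of order $n$, then $C_n$ has discriminant $P_n=(Z+Z^{-1})/2$, and so
\begin{equation}\label{cycle}
T_\tau(P_n)=\tfrac12\bigl(Z^\tau+Z^{-\tau}\bigr).
\end{equation}
By Lemma~\ref{criterion}, $C_n$ has perfect state transfer at time $\tau$ if and only if $n$ is even and $\tau\equiv n/2\pmod n$. The transfer is then between antipodal vertices.

\begin{lemma}\label{doubled}
Let $G$ be a connected $4$-regular graph whose vertices are partitioned into $n$ pairs of twins, and let $W$ be the permutation matrix that swaps the vertices of each pair. Then $G\cong C_n[\overline K_2]$. Moreover, $T_\tau(P)=W$ if and only if $n\mid\tau$ and $\tau\equiv2\pmod4$. Such a $\tau$ exists if and only if $4\nmid n$.
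\end{lemma}
\begin{proof}
Twins are non-adjacent, and two pairs are joined either completely or not at all. Each pair is joined to exactly two others, so $G\cong C_n[\overline K_2]$ by connectedness. The matrix $P$ is zero on the $(-1)$-eigenspace of $W$. On the $1$-eigenspace, which consists of the functions constant on pairs, it acts as $P_n$. Thus $T_\tau(P)=W$ means that $T_\tau(0)=-1$ and $T_\tau(P_n)=I$. The first condition says that $\tau\equiv2\pmod4$, and by \eqref{cycle} the second says that $n\mid\tau$. The last assertion is then clear.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[\textbf{Proof of Theorem~\ref{transitive}}]
Suppose that $G$ has perfect state transfer at time $\tau$. If $d\leq2$, then $G$ is $K_2$ or a cycle, and the cycle is even by \eqref{cycle}. If $d\geq3$, then Lemma~\ref{twins} shows that Lemma~\ref{doubled} applies with $W=Q=T_\tau(P)$. Hence $G\cong C_n[\overline K_2]$ with $4\nmid n$.

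Conversely, $K_2$ has perfect state transfer at time $1$ by Lemma~\ref{criterion}. The other graphs have it by \eqref{cycle} and Lemma~\ref{doubled}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Suppose that $G=\cay(D_n,S)$ exhibits perfect state transfer. Since $D_n$ is not cyclic, $|S|\geq2$. If $|S|=2$, then Lemma~\ref{sets}(a) gives (i). If $|S|\geq3$, then $|S|=4$ by Lemma~\ref{twins}, and $4\nmid n$ by Theorem~\ref{transitive} because $G$ has $2n$ vertices. Let $z=1'$ be the image of the identity under the involution of Lemma~\ref{involution}. That involution commutes with right multiplications, so $g'=zg$ for all $g$, and $z$ has order $2$. By Lemma~\ref{twins}, $1$ and $z$ are twins, that is, $Sz=S$. Lemma~\ref{sets}(b) now gives (ii) or (iii).

Conversely, the graph in (i) is connected and $2$-regular on $2n$ vertices, so it is an even cycle. In (ii) and (iii) we have $|S|=4$, $4\nmid n$, and $Sz=S$ for the involution $z=b$ or $z=a^m$, respectively. The $n$ pairs $\{g,zg\}$ are then pairs of twins, and the graph is $C_n[\overline K_2]$ by Lemma~\ref{doubled}. In each case, Theorem~\ref{transitive} gives perfect state transfer.

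Finally, the three pairs are mutually inequivalent. The connection set in (i) has two elements, the one in (iii) consists of four involutions, and the one in (ii) has four elements, including one of order $n>2$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{times}}]
The statement about cycles was noted after \eqref{cycle}. In $C_n[\overline K_2]$ with $4\nmid n$, every vertex has exactly one twin. By Lemmas~\ref{criterion} and~\ref{twins}, perfect state transfer therefore occurs at time $\tau$ if and only if $T_\tau(P)$ swaps all pairs of twins. By Lemma~\ref{doubled}, this happens precisely when $\tau$ is an odd multiple of $\lcm(n,2)$.
\end{proof}

\end{document}
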